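# Protocols for Verifying Reinforcement Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many queries to an unknown Markov decision process (MDP) are needed to verify, with the help of an untrusted prover, that a policy is near-optimal. If the MDP has total coverability $C$ and each action has at most $b$ possible outcomes, the worst-case number of simulator queries is $\tilde\Theta(C/\varepsilon^2+C\sqrt b/\varepsilon)$, however many states there are. The verifier is given no function class, and soundness holds for every MDP. A variant of the protocol is optimal on each individual MDP up to a factor $\tilde O(\sqrt b)$. The prover is essential: on some MDPs of horizon $H$, verification takes $\mathrm{poly}(H)$ queries, while the same decision takes $2^{H-2}$ queries without a prover. The simulator is also essential: a verifier that can only play episodes needs a number of episodes nearly linear in the number of states, even when $C$ is logarithmic. Episodes become sufficient again if the optimal $Q$-function belongs to a known small class. We apply the protocols to equilibria of extensive-form and Markov games.

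## 1 Introduction

A client who outsources reinforcement learning (RL) receives a policy, along with an assurance that nothing much better exists. Measuring the policy's own value is cheap, since the client can run it. The assurance is harder to check. It concerns all the policies that were not returned, including those that reach parts of the environment the trainer never explored.

Interactive proofs for machine learning [GRSY21] are designed for such claims. Christ, Reichman and Shafer [CRS25] treated the one-step case. They showed that near-optimality among the $\sigma$-smooth strategies of an $n$-armed bandit can be verified with $\tilde\Theta(n\sigma/\varepsilon^2)$ pulls, and they deduced a protocol for normal-form games. They left open RL beyond bandits, other solution concepts, and extensive-form games. We address the following questions.

**Question 1 (Verification in RL).** What is the query complexity of verifying that a policy is near-optimal in an unknown MDP? Can it be independent of the number of states, and can a prover save exponentially many queries?

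**Question 2 (Verification in sequential games).** Can an equilibrium of a large sequential game be verified from a few queries?

The sequential setting has a difficulty that bandits lack. In a bandit, the verifier knows how much weight a competing strategy can place on each arm. In an MDP, these weights depend on the unknown transitions. A prover may claim that no policy can concentrate on a small set of states when some policy can. So the verifier must check that the prover's *exploration* was complete.

## 2 Verifying policies: model and results

### 2.1 Coverability: motivation and background

For each state-action pair, take the largest probability with which a competing policy plays it. The sum of these numbers is the *total coverability* $C$. This is the coverability coefficient of Xie, Foster, Bai, Jiang and Kakade [XFBJK23], summed over time steps. For smooth bandit strategies it equals $n\sigma$.

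In an MDP, coverability can be small with no restriction on policies. Suppose that a state consists of a controlled part with $m$ values and the history of a noise process that actions do not affect. With $b$ noise outcomes per step there are about $mb^H$ states. Yet $C\le HmA$, where $A$ is the number of actions. Our verifier does not need to know or trust such a decomposition.

### 2.2 Our setting

The prover and the verifier have a *simulator* (a generative model), which returns a fresh outcome for any state-action pair. They are given a policy and must establish that it is near-optimal. The bounds on coverability and on the number of outcomes are needed only for completeness. Soundness holds for all MDPs and against unbounded provers. We also study *episodic* verifiers, which can only play from the initial state.

Our complexity measure is the number of queries made by the verifier. As in the basic protocol of [CRS25], the prover sends one message describing the whole environment. We do not try to minimize communication.

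### 2.3 Our contributions

1. **The query complexity of verifying a policy.** We give a protocol with $\tilde O(C/\varepsilon^2+C\sqrt b/\varepsilon)$ nonadaptive queries, in which both parties run in time polynomial in the size of the MDP (Theorem 1). For arbitrary policy classes the bound is $\tilde O(C\sqrt b/\varepsilon^2)$, whatever the size of the class (Theorem 2). Both bounds are tight up to logarithmic factors (Theorem 4).

2. **Optimality on every instance.** For every statement about an MDP and every MDP satisfying it, the verification complexity is within a factor $\tilde O(\sqrt b)$ of the value of a covering program (Theorem 3).

3. **An exponential separation.** On a family of MDPs where verification takes $\tilde O(H^{4.5})$ queries, deciding the same statement without a prover takes $2^{H-2}$ queries (Theorem 5). This bound concerns a single output bit, so it does not come from the length of a policy's description.

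4. **The limits of episodes.** On an MDP with $S$ states, two actions and $C=O(\log S)$, an episodic verifier needs $\Omega(S/\log^3S)$ episodes (Theorem 6). This is essentially the cost of learning from scratch. If the optimal $Q$-function lies in a known class $\mathcal F$, then $O(HC\log|\mathcal F|/\varepsilon^2)$ episodes suffice, with no dependence on $b$ (Theorem 7).

5. **Games.** Nash, correlated and coarse correlated equilibria of sequential games can be verified with $\tilde O(\sqrt b\sum_iC_i/\varepsilon^2)$ queries, where $C_i$ is the coverability of player $i$'s deviations (Theorem 8).

### 2.4 Proof ideas

The prover sends a model, and the verifier tests pairs chosen in proportion to their largest probability *in that model*. This looks circular, since the model may be wrong about which pairs matter. However, a trajectory can escape the model only through pairs that the model itself considers reachable. A stopped likelihood ratio makes this precise, with no loss in the horizon.

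The optimal rate comes from separating two tasks. A coarse test of entire transition distributions shows that, outside an event of probability $O(\varepsilon)$, no trajectory is more than four times as likely as claimed. This costs $C\sqrt b/\varepsilon$ queries. A fine test then checks the claimed value functions. After rounding, it involves only $O(\log H)$ outcomes, and it costs $C/\varepsilon^2$ queries.

The $C\sqrt b/\varepsilon$ and episodic lower bounds use a hidden funnel. In the honest MDP all transitions are uniform. In the dishonest one, secret actions lead through random sets of halving size to a reward. The two are hard to distinguish until the observed transitions form a cycle. With a simulator this takes about $\sqrt b$ queries, and with episodes it takes nearly $b$.

For the exponential separation, we let the agent play the prover's role in the sum-check protocol. The agent influences only one field element of the state, so coverability is small. Nevertheless, the optimal value reveals the sum of a black-box polynomial over the hypercube.

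## 3 Related work

The closest work is [CRS25], whose bandit bound is the case $H=1$ of ours, up to logarithmic factors. Verification of supervised learning is studied in [GRSY21, MS23, BDF26], and of oracle-aided computation in [CKX26]. The strategy of sending a distribution and testing it for identity appears in [CG18].

Learning a tabular MDP takes a number of samples linear in the number of state-action pairs [AMK13, JABJ18]. Sparse sampling avoids this at a cost exponential in the horizon [KMN02]. Under coverability, the learning guarantees of [XFBJK23] use a Bellman-complete function class, and those of [MFR24] use a realizable class and resets. Coverability does not suffice for agnostic policy learning, even with a simulator [KLS25]. Our funnel is a relative of the rich-observation combination locks in that work. The additional point here is an analysis that holds up to a nearly linear number of episodes.

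Several other kinds of certificates are known. Kakade and Langford [KL02] deduce near-optimality from local optimality, given a *trusted* covering distribution. Dual bounds for dynamic programs appear in [BSS10], certificates produced by a learner in [DLWB19], and equilibrium certificates in [ZS20]. Ariu et al. [AWPA25] test whether a policy's value exceeds a threshold. Identity testing of Markov chains is studied in [WK20].

We use several existing ideas. Lemma 1 is a form of Hellinger subadditivity [Jay09, DP17, FKQR21]. Lemma 2 combines the tester of [DKW18] with Levin's work-investment strategy [Gol14], which also underlies the protocol of [CRS25]. The program in Theorem 3 is an analogue of Chernoff's design problem [Che59] and of randomized certificate complexity [Aar08]. Theorem 5 combines sum-check [LFKN92] with the interpolation argument of [AW09, JKRS09]. Theorem 7 uses weighted Bellman errors [XJ20] and an exploration policy of the kind studied in [AFK24].

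## 4 Preliminaries

We write $\mathrm{TV}$ for total variation distance. The squared Hellinger distance is
$$D(p,q)=1-\sum_y\sqrt{p(y)q(y)}=\tfrac12\sum_y\big(\sqrt{p(y)}-\sqrt{q(y)}\big)^2 .$$
Recall that $\sqrt D$ is a metric and that $D\le\mathrm{TV}\le\sqrt{2D}$. The next two lemmas are proved in Appendix C.

**Lemma 1 (Change of measure).** Consider a randomized procedure that makes a bounded number of adaptive queries $x_t$ and receives answers $y_t$. Let $P$ and $Q$ be the laws of its record (queries, answers and output) when a query $x$ is answered from $p_x$ and from $q_x$, respectively. Put
$$E=\mathbb E_P\sum_tD(p_{x_t},q_{x_t}),\qquad L_t=\prod_{u\le t}\frac{q_{x_u}(y_u)}{p_{x_u}(y_u)}\in[0,\infty].$$
Then $Q(\exists t:L_t\ge4)\le16E$ and $\mathrm{TV}(P,Q)\le6\sqrt E$.

**Lemma 2 (Weighted identity test).** Suppose we are given distributions $p_x$, each with support size at most $b$, and weights $w(x)\ge0$ of total at most $R$, where $R\ge2$. There is a test that takes $O(\sqrt b\,R\log^3R)$ nonadaptive samples from unknown distributions $q_x$ and has the following properties.

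- If $q_x=p_x$ for all $x$, it accepts with probability at least $39/40$.
- If $\sum_xw(x)D(p_x,q_x)\ge1$, it rejects with probability at least $19/20$.

## 5 Markov decision processes

### 5.1 Definitions

**Definition 1 (MDP).** Fix finite disjoint layers of states $S_1=\{s_1\},S_2,\dots,S_H$, and a finite action set for each state. Let $X$ be the set of state-action pairs. An *MDP* $M$ assigns to each pair $x$ in layer $t$ a distribution $M_x$ on $S_{t+1}\cup\{0,1\}$, where $S_{H+1}=\varnothing$. An outcome in $\{0,1\}$ ends the episode and is its payoff. The *branching* $b(M)$ is the largest support size of any $M_x$.

This form also captures per-step rewards $r_t\in[0,1]$ with return $\frac1H\sum_tr_t$. At step $t$, end the episode with probability $1/(H-t+1)$ and pay a Bernoulli variable with mean $r_t$. This preserves the expected return, adds at most two to the branching, and does not increase coverability.

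**Definition 2 (Policies and coverability).** A *policy* chooses actions at random as a function of the history. Let $J_M(\pi)$ be its expected payoff, and let $d^\pi_M(x)$ be the probability that it plays $x$. For a class $\Pi$ and $\pi\in\Pi$, define
$$\mathrm{gap}_M(\pi)=\sup_{\pi'\in\Pi}J_M(\pi')-J_M(\pi),\qquad c_M(x)=\sup_{\pi'\in\Pi}d_M^{\pi'}(x),\qquad C(M)=\sum_{x\in X}c_M(x).$$
The class is *rectangular* if there are compact sets $\Gamma_s$ such that $\Pi$ consists of all policies whose action distribution at $s$ always lies in $\Gamma_s$. Examples are the class of all policies and the class of policies that are $\sigma$-smooth at every state.

**Definition 3 (Verification).** Let $\mathcal Y$ and $\mathcal N$ be sets of MDPs on $X$. A *proof system for $(\mathcal Y,\mathcal N)$* is an interacting verifier and prover, both with simulator access to $M$, that satisfy two conditions.

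- **Completeness.** If $M\in\mathcal Y$, the verifier accepts with probability at least $2/3$.
- **Soundness.** If $M\in\mathcal N$, the verifier rejects with probability at least $2/3$, against any prover, even one that knows $M$.

Query complexity is the verifier's worst-case number of queries. *Policy verification* with parameters $(\Pi,\pi,\alpha,\varepsilon,C,b)$, where $\alpha\ge0$ and $\varepsilon\in(0,1)$, is the case
$$\mathcal Y=\{M:\mathrm{gap}_M(\pi)\le\alpha,\ C(M)\le C,\ b(M)\le b\},\qquad\mathcal N=\{M:\mathrm{gap}_M(\pi)>\alpha+\varepsilon\}.$$

If no policy is given, the prover can first send an $\varepsilon$-optimal one, and the parties then take $\alpha=\varepsilon$.

### 5.2 Protocols for verifying policies

Let $\hat M$ be a claimed model, and let $V$ map states and payoffs to $[0,1]$. Write $\hat M_xV=\mathbb E_{y\sim\hat M_x}V(y)$. The *$V$-rounding* of an outcome $y$ of $x$ is obtained by rounding $V(y)-\hat M_xV$ randomly, without bias, to a neighboring point of the grid
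$$\{0\}\cup\{\pm2^{-i}:0\le i\le\lceil\log_2H\rceil\}.$$
Let $\hat M^V_x$ and $M^V_x$ be its laws when $y\sim\hat M_x$ and $y\sim M_x$.

> **Protocol 1.**
>
> *Prover.* Query every pair equally often, and send the empirical model $\hat M$.
>
> *Verifier.*
> 1. Reject unless $b(\hat M)\le b$, $\;C(\hat M)\le C+1$ and $\mathrm{gap}_{\hat M}(\pi)\le\alpha+\varepsilon/4$.
> 2. Compute $\hat c=c_{\hat M}$. Compute $U(s)$, the optimal value over $\Pi$ from $s$ in $\hat M$. Compute $W(s)$, the probability that $\pi$ gets payoff $0$ from $s$ in $\hat M$. For $y\in\{0,1\}$, set $U(y)=y$ and $W(y)=1-y$.
> 3. Apply Lemma 2 to $(\hat M_x,M_x)$ with weights $10^5\hat c(x)/\varepsilon$.
> 4. For each $V\in\{U,W\}$, apply Lemma 2 to $(\hat M^V_x,M^V_x)$ with weights $10^5\hat c(x)/\varepsilon^2$.
> 5. Accept if all three tests accept.

**Theorem 1 (Verification for MDPs).** Let $\Pi$ be rectangular and let $\pi\in\Pi$ be Markov. Protocol 1 is a proof system for policy verification. The prover makes $\mathrm{poly}(|X|,1/\varepsilon)$ queries and sends one message. The verifier makes
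$$O\left(\left(\frac{C\sqrt b}{\varepsilon}+\frac{C\sqrt{\log(2H)}}{\varepsilon^2}\right)\log^3\frac{2C}\varepsilon\right)$$
nonadaptive queries. Both parties run in time $\mathrm{poly}(|X|,1/\varepsilon)$ if linear functions can be maximized over each $\Gamma_s$ in polynomial time.

**Theorem 2 (Arbitrary policy classes).** For every class $\Pi$ and every $\pi\in\Pi$, policy verification has a one-message proof system in which the prover makes $\mathrm{poly}(|X|,1/\varepsilon)$ queries and the verifier makes $O(C\sqrt b\,\varepsilon^{-2}\log^3(2C/\varepsilon))$ nonadaptive queries.

A particular MDP may be much easier than its coverability suggests. For any set $\mathcal N$ of MDPs, define
$$\rho_{\mathcal N}(M)=\inf\Big\{\sum_xw(x)\ :\ w\ge0,\ \ \sum_xw(x)D(M_x,M'_x)\ge1\text{ for all }M'\in\mathcal N\Big\}.$$

**Theorem 3 (Instance optimality).** Let $\mathcal N$ be any set of MDPs on $X$.

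(a) Every proof system for $(\{M\},\mathcal N)$ has query complexity at least $\rho_{\mathcal N}(M)/324$.

(b) For every $R\ge2$ and $b$, there is a single one-message proof system for $(\{M:\rho_{\mathcal N}(M)\le R,\ b(M)\le b\},\mathcal N)$. Its verifier makes $O(\sqrt b\,R\log^3R)$ nonadaptive queries, and its prover makes $\mathrm{poly}(|X|,R)$ queries.

Thus, for bounded branching, neither interaction, nor adaptivity, nor tailoring the protocol to $M$ saves more than a polylogarithmic factor. Theorems 2 and 3 make no claim about running time. The proofs appear in Appendices A.1 and A.2.

### 5.3 Lower bounds for verification

**Theorem 4.** Let $0<\varepsilon\le1/4$, $b\ge4$, $C\ge3\log_2(b/\varepsilon)$ and $\alpha=0$.

(a) There are $X$ and $\pi$ for which policy verification against all policies has query complexity
$$\Omega\left(\frac C{\varepsilon^2}+\frac{C\sqrt b}{\varepsilon\log(b/\varepsilon)}\right).$$

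(b) There are $X$, $\Pi$ and $\pi$ for which policy verification has query complexity $\Omega(C\sqrt b/\varepsilon^2)$.

The proof appears in Appendices A.3 and A.4.

### 5.4 Lower bound without a prover

**Theorem 5.** For every $n\ge1$ there is a family of MDPs on a common $X$, with $H=n+2$, branching $O(n)$ and coverability $O(n^4)$ for the class of all policies. There is a Markov policy $\pi$ whose gap is either $0$ or $1/2$ in each member. Every algorithm without a prover that distinguishes these two cases with probability $2/3$ makes at least $2^n$ simulator queries.

By Theorem 1, a prover reduces the cost to $\tilde O(n^{4.5})$ queries. The proof appears in Appendix A.5.

### 5.5 Verification from episodes

In this subsection $\Pi$ is the class of all policies. An *episodic* verifier has no simulator. It plays episodes from $s_1$ and may choose all its actions adaptively.

**Theorem 6.** Let $L\ge2$ and $B=2^L$. There is an MDP $M$ with $LB+1$ states, two actions per state, $H=L+1$ and $C(M)=2L+2$, and an optimal policy $\pi$, with the following property. Every episodic proof system for $(\{M\},\{M':\mathrm{gap}_{M'}(\pi)>1/2\})$ uses more than $B/(100L^2)$ episodes.

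On this MDP, a verifier with a simulator needs only $\tilde O(\sqrt B)$ queries, by Theorem 1. On the other hand, $\tilde O(B)$ episodes suffice to learn a near-optimal policy with no prover [JABJ18].

Let $Q^*_M(x)$ be the optimal expected payoff after playing $x$.

**Theorem 7.** Let $\mathcal F$ be a finite set of functions $X\to[0,1]$. There is a one-message episodic proof system for
$$\mathcal Y=\{M:\mathrm{gap}_M(\pi)\le\alpha,\ C(M)\le C\},\qquad\mathcal N=\{M:\mathrm{gap}_M(\pi)>\alpha+\varepsilon,\ Q^*_M\in\mathcal F\}$$
whose verifier plays $O(HC\log(2|\mathcal F|)/\varepsilon^2)$ episodes. The prover makes $\mathrm{poly}(|X|,1/\varepsilon,\log(2|\mathcal F|))$ simulator queries.

The verifier needs neither Bellman completeness nor resets. The proofs appear in Appendices A.6 and A.7.

## 6 Games

### 6.1 Definitions

A *sequential game* with $k$ players is defined like an MDP, except that an episode ends with a payoff vector in $[0,1]^k$. The action at a state is the move of one player or the joint move of several. The information available to each player is known. The transition probabilities and payoffs are unknown, and are accessed through a simulator. This includes extensive-form games with imperfect information and finite-horizon Markov games.

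Replacing the payoff vector by a Bernoulli variable whose mean is its $i$-th entry gives an MDP $M^i$. A strategy profile $\pi$, possibly using a correlation device, is a policy in this MDP. Let $\Pi_i$ consist of $\pi$ and the profiles obtained by the permitted deviations of player $i$. We call $\pi$ an *$\alpha$-equilibrium* if, for every $i$, its gap in $M^i$ with respect to $\Pi_i$ is at most $\alpha$. Suitable choices of deviations give Nash, smooth Nash, correlated, coarse correlated and extensive-form correlated equilibria.

### 6.2 Protocol for verifying equilibria

**Theorem 8.** Given $b$ and $C_1,\dots,C_k$, there is a proof system whose verifier makes $\tilde O(\sqrt b\sum_iC_i/\varepsilon^2)$ nonadaptive queries and has the following properties.

- It accepts with probability at least $2/3$ if $\pi$ is an $\alpha$-equilibrium and each $M^i$ has branching at most $b$ and coverability at most $C_i$ with respect to $\Pi_i$.
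- Against any prover, it rejects with probability at least $2/3$ if $\pi$ is not an $(\alpha+\varepsilon)$-equilibrium.

Consider Nash equilibria in behavioral strategies of a game tree. There, $C_i$ can be taken to be the expected number of pairs in a random subtree that follows all moves of player $i$, and one sampled move of chance or of an opponent at every other node. This is one external-sampling traversal [LWZB09], and it can be exponentially smaller than the tree. The proofs appear in Appendix B.

## 7 Conclusion

With a simulator, the cost of verifying a policy is governed by coverability and branching, and a prover can save exponentially many queries. With episodes alone, small coverability is not enough, but adding realizability is. Three questions remain open. Can the communication be made polynomial in $C$, $b$, $H$ and $\log|X|$ without cryptography? Is there a formula for the instance complexity that closes the $\sqrt b$ gap in Theorem 3? Is the factor $H$ in Theorem 7 necessary?

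## Appendix A. Proofs for MDPs

All our honest provers begin in the same way. Let $T$ bound the number of transitions that the verifier observes. We may assume $C\le|X|$. Set
$$\zeta=\min\{\varepsilon/(8H),\ 1/(H|X|),\ 1/(20T)\}.$$
The prover queries each pair $O(|X|/\zeta^2)$ times and forms the empirical model $\hat M$. Then $b(\hat M)\le b(M)$. With probability at least $0.95$, we also have $\mathrm{TV}(\hat M_x,M_x)\le\zeta$ for all $x$. In that event, coupling step by step gives three facts:

- $\mathrm{gap}_{\hat M}(\pi)\le\mathrm{gap}_M(\pi)+\varepsilon/4$.
- $C(\hat M)\le C(M)+1$.
- The verifier's acceptance probability changes by at most $1/20$ if its queries are answered by $\hat M$ instead of $M$.

So for completeness it suffices to show acceptance with probability at least $0.9$ when the queries are answered by $\hat M$.

### A.1 Proof of upper bound for rectangular classes

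**Claim A.1.** Let $V$ take values in $[0,1]$. Let $\pi'$ be a policy such that $\mathbb E_{a\sim\pi'}\hat M_{s,a}V\le V(s)$ after every history ending in a state $s$. Write $\hat d=d^{\pi'}_{\hat M}$, and put
$$E=\sum_x\hat d(x)D(\hat M_x,M_x),\qquad E'=\sum_x\hat d(x)D(\hat M^V_x,M^V_x).$$
If $y$ is the payoff of $\pi'$ in $M$, then
$$\mathbb E\,V(y)\le V(s_1)+16E+8E'+8\sqrt{26E'}.$$

*Proof.* Let $\delta(x)=M_xV-\hat M_xV$. Write the episode as $s_1,x_1,s_2,\dots$, where the last $s_t$ is the payoff.

*Reduction to the claimed model.* Let $L_t$ be the likelihood ratio of $M$ to $\hat M$ over the first $t$ transitions. Let $\tau$ be the first $t$ with $L_t\ge4$, or the last step if there is none. Then $V(y)\le V(s_{\tau+1})+\mathbf 1[L_\tau\ge4]$. By Lemma 1, the indicator has expectation at most $16E$ under $M$.

The event $t\le\tau$ is determined by the history up to $s_t$. So the hypothesis on $\pi'$ gives
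$$\mathbb E_MV(s_{\tau+1})\le V(s_1)+\mathbb E_M\sum_{t\le\tau}|\delta(x_t)|.$$
A prefix $(s_1,\dots,x_t)$ with $t\le\tau$ is at most four times as likely under $M$ as under $\hat M$. Hence
$$\mathbb E\,V(y)\le V(s_1)+16E+4\sum_x\hat d(x)|\delta(x)|.\tag{1}$$

*The error at one pair.* Let $p=\hat M^V_x$, $q=M^V_x$ and $v(x)=\sum_zz^2p(z)$. Rounding is unbiased, so $\delta(x)=\sum_zz\,(q(z)-p(z))$. Use the identity $q-p=(\sqrt q-\sqrt p)^2+2\sqrt p(\sqrt q-\sqrt p)$, the bound $|z|\le1$, and Cauchy–Schwarz. This gives
$$|\delta(x)|\le2D(p,q)+2\sqrt{2v(x)D(p,q)}.\tag{2}$$

*The total variance.* Rounding $u$ gives a number whose square is at most $4u^2+1/H$. Therefore $v(x)\le4\,\mathrm{Var}_{\hat M_x}(V)+1/H$. Put $\Delta_t=V(s_{t+1})-V(s_t)$. Under $\hat M$, the process $V(s_t)$ is a supermartingale in $[0,1]$, so
$$\sum_x\hat d(x)\mathrm{Var}_{\hat M_x}(V)\le\mathbb E\sum_t\Delta_t^2=\mathbb E\big[V(y)^2-V(s_1)^2\big]-2\,\mathbb E\sum_tV(s_t)\Delta_t\le1-2\,\mathbb E\sum_t\Delta_t\le3.$$
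Thus $\sum_x\hat d(x)v(x)\le13$. By (2) and Cauchy–Schwarz, $\sum_x\hat d(x)|\delta(x)|\le2E'+2\sqrt{26E'}$. Substituting into (1) proves the claim. ∎

**Proof of Theorem 1.** For soundness, suppose that $\hat M$ passes Step 1. If any of the three weighted sums in Steps 3 and 4 is at least $1$, the verifier rejects with probability at least $19/20$. So suppose that all three are less than $1$.

For every $\pi'\in\Pi$ we have $d^{\pi'}_{\hat M}\le\hat c$. Hence $E\le10^{-5}\varepsilon$ and $E'\le10^{-5}\varepsilon^2$ for both choices of $V$, and the error term in Claim A.1 is at most $\varepsilon/4$.

Apply the claim to $U$ and any $\pi'\in\Pi$. Its hypothesis is the Bellman optimality equation, and it gives $J_M(\pi')\le U(s_1)+\varepsilon/4$. Applying it to $W$ and $\pi$ gives $J_M(\pi)\ge J_{\hat M}(\pi)-\varepsilon/4$. Therefore
$$\mathrm{gap}_M(\pi)\le\mathrm{gap}_{\hat M}(\pi)+\varepsilon/2<\alpha+\varepsilon,$$
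and $M\notin\mathcal N$.

For completeness, the honest model passes Step 1. When the queries are answered by $\hat M$, all three tests accept with probability at least $37/40$.

The query bound follows from Lemma 2. Step 3 has total weight $O(C/\varepsilon)$ and support size $b$. Step 4 has total weight $O(C/\varepsilon^2)$ and support size $O(\log(2H))$. Finally, $U$, $W$ and each $\hat c(x)$ are computed by backward induction. ∎

### A.2 Proofs for arbitrary classes and for instance optimality

**Proof of Theorem 2.** The verifier performs Step 1 of Protocol 1. It then applies Lemma 2 once, to $(\hat M_x,M_x)$ with weights $w=576\,\hat c/\varepsilon^2$. Completeness and the query bound follow as before.

Suppose that $\sum_xw(x)D(\hat M_x,M_x)<1$. Apply Lemma 1 to one episode of any $\pi'\in\Pi$. Here $E\le\varepsilon^2/576$, so $|J_M(\pi')-J_{\hat M}(\pi')|\le\varepsilon/4$. Thus $\mathrm{gap}_M(\pi)\le\alpha+3\varepsilon/4$, which proves soundness. ∎

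In all our lower bounds for verification, the cheating prover simulates the honest prover on a private copy of the honest MDP. The verifier and this simulation together form a single query procedure. It accepts with probability at least $2/3$ on the honest MDP, and at most $1/3$ on each member of $\mathcal N$.

**Proof of Theorem 3.** (a) Let $n(x)$ be the expected number of verifier queries to $x$ in the honest execution on $M$. For each $M'\in\mathcal N$, Lemma 1 gives $1/3\le6\big(\sum_xn(x)D(M_x,M'_x)\big)^{1/2}$. So the weights $324\,n$ are feasible for $\rho_{\mathcal N}(M)$.

(b) The verifier receives $\hat M$ and checks that $b(\hat M)\le b$. It looks for weights of total at most $8R$ that are feasible for $\rho_{\mathcal N}(\hat M)$, and rejects if there are none. Otherwise it applies Lemma 2 with these weights. Soundness is immediate from feasibility.

For completeness, let $w$ be feasible for $M$ with total at most $2R$. The honest prover takes $\zeta=\min\{1/(8R),1/(20T)\}$. For $M'\in\mathcal N$, the triangle inequality gives
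$$\Big(\sum_xw(x)D(\hat M_x,M'_x)\Big)^{1/2}\ge1-\sqrt{2R\zeta}\ge\tfrac12.$$
So $4w$ is feasible for $\hat M$, and the search succeeds. ∎

### A.3 The hidden funnel

Let $L\ge2$ and $B=2^L$. A *gadget* has layers $Y_1,\dots,Y_L$, each with $B$ states and two actions per state. In the *uniform gadget*, each pair in $Y_j$ leads to a uniform state of $Y_{j+1}$, and each pair in $Y_L$ pays $0$.

The *planted gadget* is random. Put $p_j=2^{1-j}$. Independently choose uniformly random sets $G_j\subseteq Y_j$ of size $p_jB$, and a uniformly random secret action for each state. Call the states in $G_j$ *good*. Call a pair *golden* if its state is good and its action is the secret one.

For $j<L$, a golden pair in $Y_j$ leads to a uniform state of $G_{j+1}$. Every other pair in $Y_j$ leads to a uniform state of $Y_{j+1}\setminus G_{j+1}$. In $Y_L$, golden pairs pay $1$ and all others pay $0$. Since $G_1=Y_1$, playing the secret actions earns $1$ from every state of $Y_1$.

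A record of queries to a gadget defines a multigraph. Its vertices are the states that were queried or returned. Each query in a layer $j<L$ adds an edge from the queried state to the answer. Two parallel edges count as a cycle. Let $\Phi$ be the sum of the squared sizes of the connected components.

**Claim A.2.** For any procedure, the total variation distance between its records on the uniform and the planted gadget is at most
$$\mathbb P(\text{the graph has a cycle})+6\,\mathbb E[\Phi]/B,$$
where both terms refer to the uniform gadget.

We first need an estimate for sampling without replacement. Write $(a)_g=a(a-1)\cdots(a-g+1)$.

**Claim A.3.** Let $a=pB$ and $a'=(1-p)B$ be integers, both at least $2$. Let $g,u\ge0$ be integers with $n=g+u\le B/2$. Then
$$R:=\frac{(a)_g(a')_u}{(B)_n\,p^g(1-p)^u}\ \ge\ 1-\frac{2n}B-\frac{2(g-pn)^2}{p(1-p)B}.$$

*Proof.* If $g>a$, then $g-pn>a/2$ and the right side is negative. The same holds if $u>a'$. So assume $g\le a$ and $u\le a'$. Then
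$$\ln R=\sum_{i<g}\ln(1-i/a)+\sum_{i<u}\ln(1-i/a')-\sum_{i<n}\ln(1-i/B).$$
Let $\psi(z)=-\int_0^z\ln(1-r)\,dr=z+(1-z)\ln(1-z)$, and let $z_0=n/B\le1/2$. Comparing the sums with integrals gives
$$\ln R\ge-a\psi(g/a)-a'\psi(u/a')+B\psi(z_0)+\ln(1-z_0).$$
For $z\in[0,1]$,
$$\psi(z)-\psi(z_0)-\psi'(z_0)(z-z_0)=z-z_0+(1-z)\ln\frac{1-z}{1-z_0}\le\frac{(z-z_0)^2}{1-z_0}\le2(z-z_0)^2.$$
Apply this at $z=g/a$ and $z=u/a'$, with weights $a$ and $a'$. The linear terms cancel. Since $\ln(1-z_0)\ge-2z_0$, we obtain $\ln R\ge-2n/B-2(g-pn)^2(1/a+1/a')$. Finally, $R\ge1+\ln R$. ∎

*Proof of Claim A.2.* Fix a record that has positive probability on the uniform gadget and whose graph is a forest. Let $\Lambda$ be its probability on the planted gadget divided by its probability on the uniform gadget. It suffices to show that $\Lambda\ge1-6\Phi/B$. We may assume $\Phi\le B/2$.

The *type* of a vertex specifies its secret action and whether it is good. For an edge $e$ from layer $j$ to layer $j+1$, define $\varphi_e$ as follows:

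- $\varphi_e=1/p_{j+1}$ if the queried pair is golden and the answer is good.
- $\varphi_e=1/(1-p_{j+1})$ if the queried pair is not golden and the answer is not good.
- $\varphi_e=0$ otherwise.

Let $I$ indicate that no queried pair in $Y_L$ is golden. Then $\Lambda=\mathbb E[I\prod_e\varphi_e]$, where the expectation is over the types.

Let $\nu_0$ be the law under which types are independent, with uniform secret actions, and a vertex of $Y_j$ is good with probability $p_j$. Let $n_j$ be the number of vertices in $Y_j$, and let $g_j$ be the number of good ones. The true law of the types has density $\prod_{j\ge2}R_j$ with respect to $\nu_0$, where $R_j$ is the ratio in Claim A.3 for $(p_j,g_j,n_j-g_j)$.

Under $\nu_0$, a fixed pair in $Y_j$ is golden with probability $p_j/2=p_{j+1}$. Consequently, averaging $\varphi_e$ over the type of *either* endpoint gives $1$, whatever the type of the other endpoint. By removing leaves one at a time, we see that $\nu=\nu_0\prod_e\varphi_e$ is a probability measure. Under $\nu$, different components are independent. Each vertex keeps its $\nu_0$ marginal, because leaves can be removed until only that vertex remains. We now have
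$$\Lambda=\mathbb E_\nu\Big[I\prod_{j\ge2}R_j\Big].$$

Let $n_{j,K}$ be the number of vertices of component $K$ in $Y_j$. Independence of the components gives
$$\mathbb E_\nu(g_j-p_jn_j)^2\le p_j(1-p_j)\sum_Kn_{j,K}^2.$$
At most $2n_L$ distinct pairs of $Y_L$ are queried, and each is golden with probability $1/B$. If nonnegative factors satisfy $R_j\ge1-\xi_j$ with $\xi_j\ge0$, then their product is at least $1-\sum_j\xi_j$. So Claim A.3 yields
$$\Lambda\ge1-\frac{2n_L}B-\frac2B\sum_jn_j-\frac2B\sum_{j,K}n_{j,K}^2\ge1-\frac{6\Phi}B.\qquad∎$$

Suppose that a procedure makes at most $t$ simulator queries to the gadget. Its graph has at most $2t$ vertices, so $\Phi\le4t^2$. A cycle requires an answer that is already a vertex, which happens with probability at most $2t^2/B$. Hence
$$\mathrm{TV}\le26t^2/B\le1/6\qquad\text{for }t=\sqrt B/16.\tag{3}$$

### A.4 Proof of lower bounds for verification

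**Claim A.4.** Suppose that $M\in\mathcal Y$ contains $N$ disjoint blocks of pairs. Suppose that each block can be modified at random so that the resulting MDP is always in $\mathcal N$, while no procedure with at most $t$ queries to that block has distinguishing advantage above $1/6$. Then the query complexity is at least $Nt/6$.

*Proof.* Let $T$ be the query complexity. In the honest execution on $M$, some block receives at most $T/N$ queries in expectation. Make the verifier reject just before it would exceed $t$ queries to that block. It then accepts $M$ with probability at least $2/3-T/(Nt)$. It accepts the modified MDP with probability at most $1/3$. Thus $1/3-T/(Nt)\le1/6$. ∎

**Proof of Theorem 4(a).** We prove each term separately. The instance with the larger bound proves the theorem.

For the first term, take a bandit with $\lfloor C\rfloor$ arms of mean $1/2$, and let $\pi$ play the first arm. Raising any other mean to $1/2+2\varepsilon$ gives a member of $\mathcal N$, and changes that arm by at most $8\varepsilon^2$ in $D$. So $\rho_{\mathcal N}\ge(\lfloor C\rfloor-1)/(8\varepsilon^2)$, and Theorem 3(a) applies.

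For the second term, let $B=2^L$ be the largest power of two that is at most $b$. Let $m=2^\ell$ be the largest power of two that is at most $1/(2\varepsilon)$. Set $K=\lfloor(C-1)/(\ell+2L+2)\rfloor$, which is at least $1$.

The initial state has an action *stop*, which pays $0$ and is played by $\pi$. It has $K$ other actions, each leading to its own binary tree of depth $\ell$. Tree nodes have one action. An internal node moves to a uniformly random child. Each leaf moves to a uniform state in the first layer of its own uniform gadget.

Every policy has value $0$. The branching is $B$, and the coverability is $1+K(\ell+2L+2)\le C$. Planting any one of the $Km$ gadgets raises the optimal value to $1/m>\varepsilon$. By (3) and Claim A.4, the query complexity is at least $Km\sqrt B/96$, which is the claimed bound. ∎

**Proof of Theorem 4(b).** Let $B$ be the largest even integer at most $b$, and let $K=\lfloor(C-1)/3\rfloor$. The policy $\pi$ plays *stop*, which pays a fair bit. Each of $K$ other actions leads to a uniform state in its own set of $B$ states, which are grouped into couples. Each of these states has one action paying $1$ and one paying $0$.

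Let $\Pi$ consist of $\pi$ and the deterministic Markov policies that choose the paying action at exactly one state of each couple. All of them have value $1/2$, and the coverability is $3K+1$.

Modify one of the $K$ actions as in [Pan08]. The two states of couple $i$ receive probabilities $(1\pm\theta z_i)/B$, where $\theta=4\varepsilon$ and the $z_i$ are independent uniform signs. The best policy in $\Pi$ now has value $1/2+2\varepsilon$. Let $z'$ be an independent copy of $z$. For $t$ samples, the $\chi^2$ divergence from the uniform distribution satisfies
$$1+\chi^2=\mathbb E\Big(1+\frac{2\theta^2}B\sum_{i\le B/2}z_iz'_i\Big)^t\le e^{t^2\theta^4/B}.$$
For $t\le\sqrt B/(4\theta^2)$, this gives $\mathrm{TV}\le\frac12\sqrt{\chi^2}<1/6$. Now apply Claim A.4. ∎

### A.5 Proof of lower bound without a prover

**Proof of Theorem 5.** Let $q$ be a prime in $[4n,8n]$. Let $p\in\mathbb F_q[r_1,\dots,r_n]$ have degree at most two in each variable. Put $\Sigma(p)=\sum_{r\in\{0,1\}^n}p(r)$. Our family has one MDP for each $p$ with $\Sigma(p)\in\{0,1\}$.

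The initial state has two actions. The action *stop* pays a fair bit and is played by $\pi$. The action *play* leads to the state $(\varnothing;1)$. The other states have the form $(r_1,\dots,r_i;v)$, with $0\le i\le n$ and entries in $\mathbb F_q$.

For $i<n$, the actions are the $q^2$ univariate polynomials $g$ of degree at most two with $g(0)+g(1)=v$. The next state is $(r_1,\dots,r_{i+1};g(r_{i+1}))$, where $r_{i+1}$ is uniform. For $i=n$ there is a single action, which pays $1$ exactly when $p(r)=v$.

The branching is $q$. Under every policy, $(r_1,\dots,r_i)$ takes any given value with probability at most $q^{-i}$. So the coverability is at most $2+nq^3+q$.

Call a state *true* if $v$ equals the sum of $p(r_1,\dots,r_i,\cdot)$ over the remaining Boolean coordinates. From a true state, playing the correct partial-sum polynomial keeps the state true. From a false state, every available action differs from that polynomial, so the next state is true with probability at most $2/q$. Hence *play* has optimal value $1$ if $\Sigma(p)=1$, and at most $2n/q\le1/2$ if $\Sigma(p)=0$. The gap of $\pi$ is $1/2$ or $0$ accordingly.

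Each simulator query depends on at most one evaluation of $p$. Let $Z\subseteq\mathbb F_q^n$ have fewer than $2^n$ points. By counting dimensions, some nonzero multilinear polynomial $f$ vanishes on $Z$. It is nonzero at some $u\in\{0,1\}^n$. Let $e_u$ be the multilinear polynomial that equals $1$ at $u$ and $0$ on the rest of the cube.

The polynomial $fe_u/f(u)$ has degree at most two in each variable, vanishes on $Z$, and has sum $1$. Adding it is a bijection from the polynomials with sum $0$ to those with sum $1$, and it preserves all values on $Z$. So every record of fewer than $2^n$ queries is equally likely for a uniform $p$ of sum $0$ and a uniform $p$ of sum $1$. ∎

### A.6 Proof of lower bound for episodic verifiers

**Proof of Theorem 6.** The initial state has an action *stop*, which pays $0$ and is played by $\pi$. Its other action leads to a uniform state in the first layer of a uniform gadget. The coverability is $2L+2$. Planting the gadget changes the gap of $\pi$ from $0$ to $1$.

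Suppose that the verifier plays at most $n$ episodes, where $n\le B/(100L^2)$. Put $\theta=nL/B\le1/100$. In the uniform gadget, the states visited are independent and uniform whatever the actions. So the record's graph is contained in the union of $n$ independent uniform paths through the layers. It suffices to bound the two terms of Claim A.2 for this union.

Consider the bipartite graph that joins each path to the states on it. Replacing the star around each path by the path itself preserves the connected components of states and the number of independent cycles. So we may work in the bipartite graph.

A fixed set of $2k$ incidences is present with probability at most $B^{-2k}$. Therefore the expected number of cycles is at most
$$\sum_{k\ge2}n^k(LB)^kB^{-2k}=\sum_{k\ge2}\theta^k\le2\theta^2.$$
The quantity $\Phi$ counts ordered pairs of visited states that are connected. Counting the equal pairs, and then the simple walks that connect distinct states, gives
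$$\mathbb E\Phi\le nL+\sum_{k\ge1}(LB)^{k+1}n^kB^{-2k}\le nL+2LB\theta\le3nL^2.$$
By Claim A.2, the distinguishing advantage is at most $2\theta^2+18nL^2/B<1/3$. This contradicts completeness and soundness. ∎

The same MDP shows that the factor $\sqrt b$ in Theorem 3(b) is necessary up to logarithms. The weights in the proof of Theorem 2 give $\rho_{\mathcal N}=O(L)$, whereas (3) forces $\Omega(\sqrt B)$ simulator queries.

### A.7 Proof of upper bound under realizability

**Proof of Theorem 7.** Extend each $f\in\mathcal F$ by setting $f(s)=\max_af(s,a)$ on states and $f(y)=y$ on payoffs. The prover sends a policy $\mu$ and, for each $f$, a function $\beta_f:X\to[0,1/4]$. The verifier rejects a message of any other form.

The verifier first plays $\pi$ for $O(1/\varepsilon^2)$ episodes. It obtains an estimate $\hat J$ that is within $\varepsilon/8$ of $J_M(\pi)$ with probability at least $0.95$. It calls $f$ *suspect* if $f(s_1)>\hat J+\alpha+3\varepsilon/4$. It then plays $\mu$ for
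$$N=\lceil128(C+1)H\ln(400|\mathcal F|)/\varepsilon^2\rceil$$
episodes. For each $f$, it computes the following product over all transitions $(x,y)$ in these episodes:
$$K_f=\prod_{(x,y)}\big(1+\beta_f(x)(f(x)-f(y))\big).$$
It accepts if $K_f\ge20$ for every suspect $f$.

*Soundness.* Let $M\in\mathcal N$ and $f=Q^*_M$. If $\hat J$ is accurate, then $f$ is suspect. By the Bellman equation, $f(x)-f(y)$ has conditional mean zero. So $\mathbb EK_f=1$, and $K_f\ge20$ with probability at most $1/20$. The verifier accepts with probability at most $1/10$.

*Completeness.* We work in the honest model $\hat M$ and write $c=c_{\hat M}$. The occupancy vectors of policies form a compact convex set. The prover chooses $\mu$ to maximize $\sum_xc(x)\ln d^\mu(x)$, where we omit pairs with $c(x)=0$. Differentiating toward any $d^{\pi'}$ gives
$$\sum_x\frac{d^{\pi'}(x)^2}{d^\mu(x)}\le\sum_x\frac{c(x)d^{\pi'}(x)}{d^\mu(x)}\le\sum_xc(x)\le C+1.\tag{4}$$

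If $\hat J$ is accurate, then for every suspect $f$ the number $f(s_1)$ exceeds the optimal value by at least $\varepsilon/4$. Fix any $f$ with this property. Let $\pi_f$ be greedy for $f$, and let $\delta(x)=\max\{0,f(x)-\hat M_xf\}$. Telescoping along an episode gives
$$\sum_xd^{\pi_f}(x)\delta(x)\ge f(s_1)-J_{\hat M}(\pi_f)\ge\varepsilon/4.$$
By (4) and Cauchy–Schwarz, $\sum_xd^\mu(x)\delta(x)^2\ge\varepsilon^2/(16(C+1))$. Some layer contributes at least a $1/H$ fraction of this sum. The prover sets $\beta_f=\delta/4$ on that layer and $\beta_f=0$ elsewhere. For all remaining $f$, it sets $\beta_f=0$.

For $|z|\le1/2$ we have $(1+z)^{-1}\le1-z+2z^2$. So, conditioned on a pair $x$ in the chosen layer, the reciprocal of its factor has mean at most $1-\delta(x)^2/8$. Episodes are independent, and each meets the layer at most once. Thus
$$\mathbb E[1/K_f]\le\exp\Big(-\frac{N\varepsilon^2}{128(C+1)H}\Big)\le\frac1{400|\mathcal F|}.$$
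By Markov's inequality and a union bound, all these $K_f$ are at least $20$ with probability at least $0.95$. The verifier therefore accepts with probability at least $0.9$. ∎

## Appendix B. Proofs for games

**Proof of Theorem 8.** One query to the game simulates one query to $M^i$. For each $i$, run the protocol of Theorem 2 on $(M^i,\Pi_i,\pi)$. Repeat it $O(\log(2k))$ times and take the majority, so that the error is at most $1/(3k)$. Accept if all $k$ majorities accept.

Completeness follows from a union bound. If $\pi$ is not an $(\alpha+\varepsilon)$-equilibrium, its gap exceeds $\alpha+\varepsilon$ for some $i$. That majority then rejects with probability at least $2/3$. ∎

It remains to justify the bound on $C_i$ for game trees. A pair $x$ has a unique path from the root. Under any deviation of player $i$, the probability of playing $x$ is at most the product of the chance and opponent probabilities along this path, up to and including the action of $x$. That product is the probability that $x$ belongs to the sampled subtree. Summing over $x$ gives the bound.

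## Appendix C. Change of measure and identity testing

**Proof of Lemma 1.** Let $Z_t=\sqrt{L_t}$, with $Z_0=1$. Stop the record at the first time $\tau$ with $Z_\tau\ge2$, and keep the whole record if there is no such time. Let $P_\tau$ and $Q_\tau$ be the laws of the stopped record. The procedure's own choices have the same conditional laws in both cases, so the likelihood ratio of the stopped record is $Z_\tau^2$.

Under $P$, the conditional mean of $Z_t$ given the past and $x_t$ is $Z_{t-1}(1-D(p_{x_t},q_{x_t}))$. Therefore
$$D(P_\tau,Q_\tau)=1-\mathbb E_PZ_\tau=\mathbb E_P\sum_{t\le\tau}Z_{t-1}D(p_{x_t},q_{x_t})\le2E.$$
Let $A$ be the event $Z_\tau\ge2$. On $A$ we have $(\sqrt{Q_\tau}-\sqrt{P_\tau})^2\ge Q_\tau/4$. Hence $Q(A)\le8D(P_\tau,Q_\tau)\le16E$, and $P(A)\le Q(A)/4\le4E$.

Outside $A$, the stopped record is the whole record. So
$$\mathrm{TV}(P,Q)\le P(A)+\mathrm{TV}(P_\tau,Q_\tau)\le4E+2\sqrt E.$$
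This is at most $6\sqrt E$ when $E\le1$, and the bound is trivial when $E>1$. ∎

We use the following published result.

**Theorem C.1 ([DKW18, Theorem 1], with majority amplification).** Let $p$ be a known distribution on $n$ points. There is an efficient test that takes $O(\sqrt n\,\eta^{-1}\log(1/\delta))$ samples from $q$ and distinguishes $q=p$ from $D(p,q)\ge\eta$ with error probability at most $\delta$.

**Proof of Lemma 2.** Merge all outcomes outside the support of $p_x$ into one symbol. This leaves $D_x=D(p_x,q_x)$ unchanged, and it leaves at most $b+1$ symbols.

Let $m=\lceil\log_2(2R)\rceil$. For each $j=1,\dots,m$, make $a_j=\lceil16mR/2^j\rceil$ independent draws. A draw selects $x$ with probability $w(x)/R$, and selects nothing with the remaining probability. For each selected $x$, apply Theorem C.1 with $\eta=2^{-j}$ and $\delta=1/(40\sum_ja_j)$. Accept if all these tests accept. The number of samples is
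$$O\Big(\sqrt b\log R\sum_ja_j2^j\Big)=O(\sqrt b\,R\log^3R).$$
If $q_x=p_x$ for all $x$, a union bound gives acceptance with probability at least $39/40$.

Now suppose that $\sum_xw(x)D_x\ge1$. The indices with $D_x<2^{-m}$ contribute at most $1/2$. So for some $j$, the indices with $2^{-j}\le D_x\le2^{1-j}$ contribute at least $1/(2m)$, and their total weight is at least $2^j/(4m)$. The $a_j$ draws miss all of them with probability at most $e^{-4}<1/40$. If one of them is drawn, its test accepts with probability at most $1/40$. Hence the test rejects with probability at least $19/20$. ∎
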